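\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{question}[theorem]{Open Question}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Alg}{\mathfrak{B}}
\newcommand{\Fa}{F_{\mathcal{A}}}
\newcommand{\fa}{f_{\mathcal{A}}}
\newcommand{\fb}{f_{\mathcal{B}}}
\newcommand{\fah}{\hat{f}_{\mathcal{A}}}
\newcommand{\fbh}{\hat{f}_{\mathcal{B}}}
\newcommand{\So}{\Sigma^{\omega}}
\newcommand{\Ss}{\Sigma^{*}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pref}{\mathit{pref}}
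\newcommand{\problem}[3]{\medskip\noindent{\sc #1}:\par\nobreak
  {\bf Input:} #2\par\nobreak{\bf Question:} #3\par\medskip}
\let\epsilon\varepsilon

\begin{document}

\begin{frontmatter}

\title{On Convergent Weighted Finite Automata\tnoteref{abbr}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\tnotetext[abbr]{Abbreviations: WFA (weighted finite automaton), ap (average
preserving), RCP (right-convergent product).}

\begin{abstract}
We characterize the weighted finite automata (WFA) that converge on every
infinite word. Divergence always has one of two causes: an explosion that can be
repeated outside a subspace, or an idempotent limit of products on a subquotient.

We then determine the exact difficulty of the basic decision problems.
Convergence, continuity of the $\omega$-function and continuity of the real
function are all $\Pi^0_3$-complete, already for a binary alphabet and a fixed
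number of states. They are thus strictly harder than the stability problem for
sets of matrices. Equivalence is $\Pi^1_1$-complete in general, but decidable for
convergent automata.

These results answer the three numbered open questions of Kari, Kazda and
Steinby, and their question about convergence.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A weighted finite automaton $\A$ gives a number to each finite word. Passing to
the limit along prefixes, it defines a partial function $\fa$ on infinite words.
Reading these words as binary expansions, it also defines a partial real function
$\fah$. The model was introduced by Culik and Karhum\"aki \cite{CK} and is used in
image compression; see \cite{handbook}. In the language of control theory, $\A$ is
a switched linear system with one output, and $\fa$ is the limit of that output.

The first things to ask about such an automaton are whether it defines a function
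at all, whether the function is continuous, and whether two automata define the
same function. Kari, Kazda and Steinby \cite{KKS}, building on Daubechies and
Lagarias \cite{DL}, showed that for average preserving automata the continuity of
$\fa$ is equivalent to the stability of a finite set of matrices. They left open
the characterization of convergence, and asked whether the continuity of $\fah$ is
also equivalent to stability. The difficulty is that the output may converge
along every word while the products of the transition matrices are unbounded, and
the convergence need not be uniform in any sense.

Our main structural result, Theorem~\ref{dichotomy}, characterizes convergence
with no assumption on the automaton. The definition of convergence quantifies
over all infinite words, so on its face it is a $\Pi^1_1$ condition. The
characterization lowers it to $\Pi^0_3$, and Theorem~\ref{pi3} shows that no
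simpler condition can exist. For automata with rational weights we obtain the
following picture. The two entries marked by a star are from \cite{KKS}.

\begin{center}
\begin{tabular}{lll}
\hline
Question & All WFA & Ap WFA\\ \hline
$\fa$ everywhere defined & $\Pi^0_3$-complete & $\Pi^0_3$-complete\\
$\fa$ continuous & $\Pi^0_3$-complete & as stability$^*$\\
$\fah$ continuous & $\Pi^0_3$-complete & $\Pi^0_3$-complete\\
$\fa=\fb$, both everywhere defined & decidable & decidable$^*$\\
$\fa=\fb$ as partial functions & $\Pi^1_1$-complete & $\Pi^1_1$-complete\\
\hline
\end{tabular}
\end{center}

We do not settle the decidability of the stability problem itself, and nothing
here depends on it. All that we use about its complexity is that it is
semi-decidable.

The closest earlier lower bounds concern probabilistic automata and bounded
products. Product boundedness is undecidable \cite{BT}, and so are the value~1
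problem \cite{GO} and the big-O problem \cite{CKMP}. Isolation of a cut-point is
$\Sigma^0_2$-complete \cite{CSV}. Mere undecidability of convergence could be
extracted from these results. Our hardness proof borrows two devices from this
literature: repeating a test to amplify the ratio of acceptance to rejection
\cite{CL,GO,CKMP}, and surviving forever by making the losses summable
\cite{BGB}. What is new is the characterization, and with it the exact level of
the problems.

Section~\ref{prelim} fixes notation and lists the results that we import.
Section~\ref{omega} deals with $\omega$-functions. There we make the passage to
average preserving automata effective, prove the characterization, show that RCP
sets can be recognized by a semi-algorithm, and classify the decision problems.
Section~\ref{real} treats real functions.

\section{Preliminaries}\label{prelim}

Let $\Sigma$ be a finite alphabet containing a letter $0$. We write $\epsilon$ for
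the empty word, $|u|$ for the length of $u$, $|u|_a$ for the number of letters $a$
in $u$, and $\pref_k(w)$ for the prefix of $w$ of length $k$. The set $\So$ has the
product topology. The unit matrix is $E$, and matrices act on row vectors from the
right. Given square matrices $A_a$, $a\in\Sigma$, we put
$A_u=A_{u_1}\cdots A_{u_k}$ for $u=u_1\cdots u_k$.

The set $\{A_a\}$ is an \emph{RCP set} if $A_{\pref_k(w)}$ converges for every
$w\in\So$, and it is \emph{stable} if all these limits are zero. The products of an
RCP set are bounded \cite{BW}. The products of a stable set tend to zero uniformly,
and stability of rational matrices is semi-decidable \cite{DL}. Following
\cite{KKS}, we call this decision problem {\sc Matrix Product Stability}.

We use the arithmetical and analytical hierarchies as in \cite{Rogers}.
Completeness refers to many-one reductions, and the inputs of all algorithms are
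rational. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat},
there is a polynomial $D$ with integer coefficients such that
\begin{equation}\label{mrdp}
W_e=\{(i,k)\in\N^2\mid D(e,i,k,y_1,\dots,y_r)=0
\text{ for some }y_1,\dots,y_r\in\N\}
\end{equation}
is a standard numbering of the recursively enumerable subsets of $\N^2$. We need
three of its index sets.
\begin{enumerate}[(i)]
\item ``The coordinate $k$ is bounded on $W_e$'' is $\Sigma^0_2$-complete.
\item ``Every section $\{k\mid(i,k)\in W_e\}$ is finite'' is $\Pi^0_3$-complete.
Indeed, $\exists i\,\forall l\,\exists t\,R(i,l,t)$ holds iff the set
$\{(i,k)\mid\forall l\le k\,\exists t\,R(i,l,t)\}$ has an infinite section.
\item ``There is no sequence $i_1,i_2,\dots$ with $(i_j,i_{j+1})\in W_e$ for all
$j$'' is $\Pi^1_1$-complete.
\end{enumerate}

The next lemma will turn limits of finite products into infinite words.

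\begin{lemma}\label{shadow}
Let $P=P^2$ lie in the closure of a set $S$ of real matrices, and let $\delta>0$.
Then there are $N_1,N_2,\ldots\in S$ such that $\|N_1\cdots N_k-P\|<\delta$ for all
$k\ge1$.
\end{lemma}
\begin{proof}
Put $Q_k=N_1\cdots N_k$ and $Q_0=E$. Given $Q_{k-1}$, choose $N_k$ so close to $P$
that $Q_k$ and $Q_kP$ are both within $2^{-k-1}\delta$ of $Q_{k-1}P$. Summing these
errors gives $\|Q_kP-P\|<\delta/2$ for every $k$. Hence $\|Q_k-P\|<\delta$ for
$k\ge1$.
\end{proof}

\subsection*{Weighted Finite Automata}

A WFA $\A$ with $n$ states consists of a row vector $I$, a column vector $F$ and
$n\times n$ matrices $A_a$, $a\in\Sigma$. Its \emph{word function} is
$\Fa(u)=IA_uF$. Its \emph{$\omega$-function} is
\[
\fa(w)=\lim_{k\to\infty}\Fa(\pref_k(w)),
\]
wherever this limit exists and is finite. A function is called continuous only if
it is defined everywhere. We write $\A-\B$ for the usual direct sum automaton with
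word function $\Fa-F_\B$, and $\A_u$ for $\A$ with $I$ replaced by $IA_u$.

\begin{definition}
The WFA $\A$ is \emph{convergent} if $\fa$ is everywhere defined. It is
\emph{null} on a set of infinite words if $\fa$ is defined and equal to zero
there. If no set is named, we mean $\So$.
\end{definition}

Let $\bar A=|\Sigma|^{-1}\sum_aA_a$. The WFA is \emph{average preserving} if
$\bar AF=F$. A word function $g$ is average preserving if $g(u)$ is always the mean
of the numbers $g(ua)$. The WFA is \emph{left minimal} if the vectors $IA_u$ span
the whole space. One can compute a minimal WFA with the same word function as a
given one. It is left minimal, and it is ap if the word function is ap \cite{KKS}.

For $\Sigma=\{0,1\}$, let $\Omega$ be the set of words with infinitely many zeros.
The \emph{real function} $\fah$ on $[0,1)$ is given by
$\fah(\sum_kw_k2^{-k})=\fa(w)$ for $w\in\Omega$.

\begin{theorem}[\cite{KKS}, Sections 3.1, 3.4, 4.1 and 4.2]\label{known}
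\leavevmode
\begin{enumerate}[(1)]
\item Let $\A$ be left minimal, and let $\fa$ agree on $\Ss0^\omega$ with a
continuous function $g$ on $\So$. Then the limits $G=\lim_kA_0^kF$ and
$F'=\lim_k\bar A^kG$ exist. Replacing $F$ by $F'$ gives an ap WFA with
$\omega$-function $g$.
\item For an ap WFA $\A$, continuity of $\fa$ is equivalent to a decidable
condition together with the stability of a set of matrices computed from $\A$. The
same is true of the continuity of both $\fa$ and $\fah$. In particular, both
properties are $\Sigma^0_1$.
\item The function $\fah$ is uniformly continuous iff $\fa$ agrees on $\Omega$ with
a continuous $g$ on $\So$ satisfying $g(u10^\omega)=g(u01^\omega)$ for all $u$. If
$\fa$ and $\fah$ are continuous, then $\fah$ is uniformly continuous.
\end{enumerate}
\end{theorem}

We often describe a WFA by saying how each letter updates its vector $IA_u$. If
finitely many registers are updated by affine maps that depend on the letter, then
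every polynomial in the registers is the word function of a WFA. Its states are
the monomials of at most the same degree.

\section{Properties of $\omega$-functions}\label{omega}

\subsection{Average preserving word functions}

We start with the first two open questions of \cite{KKS}. They ask whether the ap
automaton of Theorem~\ref{known}(1) can be found algorithmically, when $\fa$ is
continuous and when $\fa$ is uniformly continuous on $\Omega$. Both have the same
short answer.

\begin{theorem}\label{effective}
There is an algorithm that, given a WFA $\A$, either reports failure or returns an
ap WFA $\A^\circ$. If $\fa$ agrees on $\Ss0^\omega$ with a continuous function $g$,
then the algorithm does not fail and $f_{\A^\circ}=g$.
\end{theorem}
\begin{proof}
Let $M$ be a rational matrix and $\xi$ a rational column vector. Let $\mu$ be the
monic polynomial of least degree with $\mu(M)\xi=0$. The sequence $M^k\xi$ converges
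iff $\mu(t)=q(t)$ or $\mu(t)=(t-1)q(t)$, where all roots of $q$ lie in the open unit
disc. This is decidable. The limit is $0$ in the first case and $q(M)\xi/q(1)$ in
the second.

Now minimize $\A$ and use this to compute the limits $G$ and $F'$ of
Theorem~\ref{known}(1). Report failure if one of them does not exist. Otherwise
replace $F$ by $F'$. The result is ap because $\bar AF'=F'$.
\end{proof}

\subsection{Convergence of $\omega$-functions}

We first reduce convergence to nullity. Let $\#$ be a new letter. The
\emph{difference automaton} $\partial\A$ over $\Sigma\cup\{\#\}$ has vectors
$(x,r,s)$, where $x$ is a vector of $\A$ and $r,s$ are numbers. It starts from
$(I,0,0)$, outputs $s$, and has the transitions
\[
a:\ (x,r,s)\mapsto(xA_a,\,r,\,0),\qquad
\#:\ (x,r,s)\mapsto(x,\,xF,\,xF-r).
\]

\begin{lemma}\label{difference}
A WFA $\A$ is convergent iff $\partial\A$ is null.
\end{lemma}
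\begin{proof}
At each $\#$ after the first, $\partial\A$ outputs the change in $\Fa$ since the
previous $\#$. At other letters it outputs zero. If a word has only finitely many
$\#$'s, or only finitely many other letters, then the outputs are eventually zero.
The remaining words come from some $w\in\So$ by inserting $\#$'s. The outputs tend
to zero for all such insertions iff $\Fa(\pref_k(w))$ is a Cauchy sequence.
\end{proof}

The following is our main structural result. It holds for real weights as well as
for rational ones.

\begin{theorem}\label{dichotomy}
Let $\A$ be a WFA with $n$ states and weights in a subfield $K$ of $\R$. Then $\A$
is not null iff at least one of the following holds.
\begin{itemize}
\item[(E)] \emph{Explosion.} There are a subspace $V_0\subseteq K^n$ and a word $u$
with $IA_u\notin V_0$ such that, for every $y\in K^n\setminus V_0$ and every $C$,
some word $v$ satisfies
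\[
yA_v\notin V_0\quad\text{and}\quad|yA_vF|>C.
\]
\item[(L)] \emph{Limit cycle.} There are subspaces $V_0\subseteq V\subseteq K^n$
with $V_0F=0$, a word $u$ with $x=IA_u\in V$, and nonempty words $v_1,v_2,\dots$
whose matrices preserve $V$ and $V_0$, with the following property. The matrices
induced by $A_{v_k}$ on $V/V_0$ converge to a real idempotent $P$, and the class
$[x]$ of $x$ satisfies $[x]PF\ne0$.
\end{itemize}
Consequently, $\A$ is convergent iff $\partial\A$ satisfies neither (E) nor (L).
\end{theorem}

\begin{proof}
If (E) holds, we apply it again and again, each time with $C=|yF|+1$. This gives an
infinite word along which $\Fa$ is unbounded. If (L) holds, Lemma~\ref{shadow} gives
a word $uv_{k_1}v_{k_2}\cdots$ such that $\Fa$ is close to $[x]PF$ at the end of
every factor $v_{k_j}$. In both cases $\A$ is not null.

Conversely, suppose that $w\in\So$, $\delta>0$ and $n_1<n_2<\cdots$ are such that
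the vectors $x_i=IA_{\pref_{n_i}(w)}$ satisfy $|x_iF|\ge\delta$. For $i<j$, let
$M_{ij}$ be the matrix of the factor of $w$ between these two prefixes. Then
\[
x_iM_{ij}=x_j,\qquad M_{ij}M_{jk}=M_{ik}.
\]

\emph{Step 1: two spaces attached to the word.} Fix a nonprincipal ultrafilter $\U$
on the indices. ``For almost all $i$'' means for all $i$ in some member of $\U$. A
set of pairs $p=(i,j)$ contains \emph{almost all pairs} if, for almost all $i$, it
contains $(i,j)$ for almost all $j$. These sets also form an ultrafilter.

Let $X$ be the smallest $K$-subspace containing $x_i$ for almost all $i$. Let $\M$
be the smallest $K$-space of matrices containing $M_p$ for almost all $p$. Both
exist by finite dimensionality. Products of spaces will denote linear spans of
products.

A proper subspace of $\M$ does not contain almost all $M_p$, so almost all $M_p$
lie outside it. Choosing one argument at a time, we obtain the following
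principle.
\begin{itemize}
\item[$(*)$] If two multilinear maps on $\M\times\dots\times\M$ are both nonzero,
then both are nonzero at some common point $(M_{p_1},\dots,M_{p_m})$.
\end{itemize}

Call $i$ \emph{good} if $x_i\in X$ and $M_{ij}\in\M$ for almost all $j$. Almost all
$i$ are good. For a good $i$, the equation $x_j=x_iM_{ij}$ puts almost all $x_j$ in
$X\M$. We can also choose a good $j>i$ with $M_{ij}\in\M$, and then
$M_{ik}=M_{ij}M_{jk}\in\M^2$ for almost all $k$. By minimality,
\[
X\subseteq X\M,\qquad\M\subseteq\M^2.
\]
The powers of $\M$ therefore increase, and they stabilize at some $\Alg=\M^m$. We
have $\M\Alg=\Alg\M=\Alg^2=\Alg$. Put
\[
V=X\Alg,\qquad\Phi=KF+\Alg F.
\]
Then $X\subseteq V$, $V\M\subseteq V$ and $\M\Phi\subseteq\Phi$.

Call a family of numbers indexed by pairs \emph{tame} if it is bounded on some set
containing almost all pairs. A family that is not tame exceeds any given bound, in
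absolute value, for almost all $p$. Consider the subspace
\[
T=\{y\in K^n\mid(yM_p\xi)_p\text{ is tame for every }\xi\in\Phi\}.
\]

\emph{Step 2: if $V\not\subseteq T$, then (E) holds.} Put
$V_0=\{y\mid y\Alg\subseteq T\}$. Since $X\Alg\not\subseteq T$, some $x_i$ lies
outside $V_0$. This provides the word $u$. Since $\M\Alg=\Alg$, a vector $y$ outside
$V_0$ satisfies $y\M^k\not\subseteq V_0$ for every $k\ge1$.

Let $y\notin V_0$ and $C$ be given. The space $y\M^m$ is contained neither in $T$
nor in $V_0$. By $(*)$ there is a vector
\[
z=yM_{p_1}\cdots M_{p_m}\notin T\cup V_0.
\]
So $\Phi_z=\{\xi\in\Phi\mid(zM_p\xi)_p\text{ is tame}\}$ is a proper subspace of
$\Phi$. We claim that there is a matrix $N$ of a word such that
\begin{equation}\label{suffix}
NF\in\Phi\setminus\Phi_z\quad\text{and}\quad z\M N\not\subseteq V_0.
\end{equation}
If $F\notin\Phi_z$, take $N=E$. Otherwise $\M^mF\not\subseteq\Phi_z$, and also
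$z\M\M^m\not\subseteq V_0$. Then $(*)$ gives $N=M_{q_1}\cdots M_{q_m}$ as required.

By (\ref{suffix}), almost all $p$ satisfy both $|zM_pNF|>C$ and $zM_pN\notin V_0$.
As $zM_pN=yA_v$ for a word $v$, this proves (E).

\emph{Step 3: if $V\subseteq T$, then (L) holds.} This time put
$V_0=\{y\in V\mid y\Phi=0\}$. Then $V_0F=0$. Every $M\in\M$ preserves $V$ and $V_0$,
so it induces a matrix $[M]$ on $V/V_0$. The functionals in $\Phi$ separate the
points of $V/V_0$, so we may take some of them as coordinates. The entries of
$[M_p]$ are then numbers $yM_p\xi$ with $y\in V$ and $\xi\in\Phi$, and these are
tame.

Hence the following limits along $\U$ exist, the first one for almost all $i$:
\[
P_i=\lim_j\,[M_{ij}],\qquad P=\lim_iP_i.
\]
The matrix $P$ lies in the closure of the set of the $[M_p]$. Take limits in
$[M_{ik}]=[M_{ij}][M_{jk}]$, first in $k$, then in $j$, then in $i$. We get in turn
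$P_i=[M_{ij}]P_j$, $P_i=P_iP$ and $P=P^2$.

Fix a good $i$ with $P_i=P_iP$, and put $y=[x_i]P_i=\lim_j[x_j]$. Then $yP=y$ and
$|yF|\ge\delta$. Thus $\lim_j[x_j]PF=yF\ne0$, so some $x_j\in X$ has $[x_j]PF\ne0$.
This proves (L).

The last statement follows from Lemma~\ref{difference}.
\end{proof}

\begin{example}
Both alternatives are needed. Take one state and $I=F=1$. If all weights are $2$,
then only (E) holds. If all weights are $1$, then only (L) holds. Unboundedness
alone is not an explosion: the WFA with value $2^k$ at $0^k1$, and value zero at all
other words, is null.
\end{example}

\begin{corollary}\label{upper}
For rational WFA, nullity and convergence are $\Pi^0_3$ properties.
\end{corollary}
\begin{proof}
Take $K=\Q$, so that subspaces and vectors are finite objects. Condition (E) has
the form $\exists V_0,u\ \forall y,C\ \exists v$, followed by a decidable statement.
By compactness, (L) says that there are $V$, $V_0$, $u$ as in its statement and an
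integer $C$ such that, for every rational $\delta>0$, some nonempty word $v$
preserves $V$ and $V_0$ and satisfies
\[
\|[A_v]\|\le C,\qquad\|[A_v]^2-[A_v]\|\le\delta,\qquad|IA_uA_vF|\ge1/C.
\]
Here we use the largest absolute value of an entry in a fixed rational basis as the
norm. So both conditions are $\Sigma^0_3$.
\end{proof}

Once convergence is known, the limit function can be tested exactly. In \cite{KKS}
equivalence is decided for ap automata. We remove that assumption, using a
descending chain argument of the kind found in \cite{LW}.

\begin{theorem}\label{equivalence}
Given two convergent WFA, one can decide whether their $\omega$-functions are equal.
\end{theorem}
\begin{proof}
After subtracting and minimizing, we must decide whether $\fa=0$ for a convergent,
left minimal $\A$. Define subsets of $\Q^n\times\Q$ by
\[
Y_0=\{(x,c)\mid xF=c\},\qquad
Y_{l+1}=\{(x,c)\in Y_0\mid(xA_a,c)\in Y_l\text{ for some }a\}.
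\]
Thus $(x,c)\in Y_l$ iff the output from $x$ is constantly $c$ along some word of
length $l$. The sets $Y_l$ are computable finite unions of subspaces, and they
decrease. Such a chain is eventually constant, by the Hilbert basis theorem.
Equality of two such sets is decidable, because a subspace contained in a finite
union of subspaces is contained in one of them. So we can find $l$ with
$Y_{l+1}=Y_l$. We show that $\fa\ne0$ iff $Y_l$ contains a point with $c\ne0$.

Suppose that $(x,c)$ is such a point. As $Y_{l+1}=Y_l$, there is an infinite word
$w$ along which the output from $x$ is constantly $c$. Write
$x=\sum_j\lambda_jIA_{u_j}$. Then $c=\sum_j\lambda_j\fa(u_jw)$, so $\fa\ne0$.

Suppose that there is no such point. For each word $v$ of length $l$, the linear
system $xA_{\pref_i(v)}F=1$, $0\le i\le l$, then has no solution. Hence there are
numbers $\mu_i$, depending on $v$, such that
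\[
\sum_{i=0}^l\mu_i=1,\qquad\sum_{i=0}^l\mu_iA_{\pref_i(v)}F=0.
\]
Let $w\in\So$, and choose a word $v$ of length $l$ that occurs in $w$ infinitely
often. Then $\sum_i\mu_i\Fa(\pref_{k+i}(w))=0$ for infinitely many $k$. In the limit
we get $\fa(w)=0$.
\end{proof}

\begin{remark}
It is conjectured in \cite[Section 3.4]{KKS} that {\sc Matrix Product Stability}
reduces to testing $\fa=0$ for automata whose $\omega$-function is known to be
continuous. By Theorem~\ref{equivalence} this test is decidable. So the conjecture
holds only if stability is decidable.
\end{remark}

\subsection{WFA and RCP sets}

We now compare the convergence of a single output with the convergence of the whole
matrix product. Criteria for the latter were given in \cite{Gurvits,VEB}. The one
below is of the same family, and is arranged so that it can be verified by a
semi-algorithm.

Let $\Delta\subseteq\Sigma$ be nonempty. A \emph{$\Delta$-block} is a word over
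$\Delta$ that contains all letters of $\Delta$, while none of its proper prefixes
does. Let $U_\Delta$ be the space of row vectors fixed by every $A_a$, $a\in\Delta$.
For $u\in\Delta^*$, let $\nu_\Delta(u)$ be the operator norm of the map induced by
$A_u$ on the Euclidean quotient $\R^n/U_\Delta$.

\begin{theorem}\label{rcp}
The set $\{A_a\}$ is RCP iff for every nonempty $\Delta\subseteq\Sigma$ there are $k$
and $\theta<1$ such that $\nu_\Delta(u)\le\theta$ whenever $u$ is a product of $k$
$\Delta$-blocks. For rational matrices, being an RCP set is a $\Sigma^0_1$ property.
\end{theorem}
\begin{proof}
Let the set be RCP, and let $C\ge1$ bound the norms of all products. Suppose that,
for some $\Delta$ and every $k$, a product $u$ of $k$ blocks has
$\nu_\Delta(u)\ge1/2$. Every factor of $u$ made of consecutive blocks then has
$\nu_\Delta\ge1/(2C^2)$.

Divide the ball of radius $C$ into finitely many cells of diameter at most $\delta$.
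Colour each pair of block boundaries of $u$ by the cell of the matrix between them.
For large $k$, Ramsey's theorem gives a monochromatic triangle, that is, factors
$v,v'$ with $A_v$, $A_{v'}$ and $A_vA_{v'}$ in one cell. Hence
$\|A_v^2-A_v\|\le(C+1)\delta$. Letting $\delta\to0$, we obtain an idempotent $P$ that
is a limit of matrices of nonempty products of blocks, and has a row outside
$U_\Delta$. By Lemma~\ref{shadow}, some infinite product of blocks has its limit so
near to $P$ that the limit too has a row outside $U_\Delta$. But every letter of
$\Delta$ occurs infinitely often in this product, so it fixes the rows of the limit.
This is a contradiction.

Conversely, assume the condition. We show by induction on $|\Delta|$ that all
infinite products over $\Delta$ converge, and that $S_\Delta=\{A_u\mid u\in\Delta^*\}$
is bounded. We also show that, for rational matrices, a finite $\delta$-dense subset
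of $S_\Delta$ can be computed for each $\delta$, given the numbers $k,\theta$ for the
subsets of $\Delta$. The case $\Delta=\emptyset$ is trivial.

A block is a word over a proper subset of $\Delta$ followed by one letter. Every word
over $\Delta$ is a product of blocks followed by a word over a proper subset. By
induction, the matrices of words with a bounded number of blocks therefore form a
bounded set, for which $\delta$-dense subsets can be computed. Let $C$ bound
$\|A_v-E\|$ for the words $v$ with at most $k$ blocks. For $u,v\in\Delta^*$, the
matrix $A_v-E$ vanishes on $U_\Delta$, so
\[
\|A_{uv}-A_u\|\le\nu_\Delta(u)\,\|A_v-E\|.
\]
Let $u$ be a product of $jk$ blocks, and let $v\in\Delta^*$ be arbitrary. Cutting $v$
into pieces of $k$ blocks and a shorter last piece, we get
\[
\|A_{uv}-A_u\|\le C\theta^j/(1-\theta).
\]
This proves convergence along words with infinitely many blocks. All other infinite
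words end in a word over a proper subset of $\Delta$, where the induction hypothesis
applies. The estimate also gives boundedness and the $\delta$-dense subsets of
$S_\Delta$.

Finally, process the sets $\Delta$ in order of size. Once the proper subsets of
$\Delta$ are done, the supremum of $\nu_\Delta$ over products of $k$ blocks is a
computable real number, uniformly in $k$. So we can search for $k$ and a rational
$\theta<1$ exceeding this supremum. All the searches halt iff the set is RCP.
\end{proof}

\subsection{Decision problems for $\omega$-functions}

We consider the following problems. The prefix {\sc Ap} indicates that the input is
required to be average preserving.

\problem{WFA nullity}{A WFA $\A$.}{Is $\fa$ everywhere defined and zero?}
\problem{WFA convergence}{A WFA $\A$.}{Is $\fa$ everywhere defined?}
\problem{WFA continuity}{A WFA $\A$.}{Is $\fa$ continuous?}

For the lower bounds, let $\Gamma_0$ have one letter for each of the variables
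$i,k,y_1,\dots,y_r$ in (\ref{mrdp}). A word $v\in\Gamma_0^*$ assigns to each variable
the number of occurrences of its letter. We write $i(v)$, $k(v)$ and $D_e(v)$ for the
resulting values of $i$, $k$ and $D(e,i,k,y_1,\dots,y_r)$. Let $d$ be the degree of
$D$, and let $H_e$ be the sum of the absolute values of the coefficients of
$D(e,\cdot)$. Put $c=4^{-d}/(2+H_e^2)$ and
\[
\alpha(v)=c^{|v|+1},\qquad
\beta(v)=\alpha(v)\bigl(2^{-k(v)}+D_e(v)^2\bigr),\qquad
\gamma(v)=\alpha(v)\,2^{-i(v)}.
\]
Since $|D_e(v)|\le H_e2^{d|v|}$, we have $\alpha+\beta\le1$. The functions
$1,\alpha,\beta,\gamma$ are polynomials of bounded degree in registers with affine
updates. So they are linear functionals of the vector $J(v)$ of a single WFA, whose
number of states does not depend on $e$.

\begin{lemma}\label{hard}
From $e$ one can compute a WFA $\G_e$, with alphabet and number of states independent
of $e$, that has the following property. If all sections of $W_e$ are finite, then
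$\G_e$ is null. Otherwise $\G_e$ is not convergent.
\end{lemma}
\begin{proof}
The alphabet is $\Gamma_0\cup\{\#,\$\}$. The vector of $\G_e$ is $(mJ(v),p,q,s)$,
where $v$ is the word read since the last $\#$ or $\$$. We think of $m$ as a stock,
of $p$ as savings and of $q$ as a reward. The output is $s$. Initially $m=1$ and
$p=q=s=0$. A letter of $\Gamma_0$ is appended to $v$ and sets $s=0$. The two other
letters reset $v$ to $\epsilon$ and act by
\begin{align*}
\#:&\quad(m,p,q,s)\mapsto
\bigl(m(1-\alpha(v)-\beta(v)),\ p+m\alpha(v),\ q+m\gamma(v),\ 0\bigr),\\
\$:&\quad(m,p,q,s)\mapsto(p,\ 0,\ 0,\ q).
\end{align*}
These maps are linear in the vector of $\G_e$.

The numbers $m,p,q$ are nonnegative. The sum $m+p$ never increases, and each $\#$
lowers it by $m\beta(v)$. Hence $p\le1$, and along every infinite word
\begin{equation}\label{loss}
\sum_{\text{occurrences of }\#}m\beta(v)\le1.
\end{equation}

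Suppose that all sections are finite, and fix $i_0$. If $i(v)<i_0$, then either
$D_e(v)^2\ge1$ or $k(v)$ lies in one of $i_0$ finite sections. So there is $\eta>0$
such that $\beta(v)\ge\eta\alpha(v)$ whenever $i(v)<i_0$. It follows that
$\gamma\le2^{-i_0}\alpha+\beta/\eta$ on all words. The output at a $\$$ is therefore
at most
\[
2^{-i_0}+\eta^{-1}\sum m\beta(v),
\]
where the sum is over the $\#$'s since the previous $\$$. By (\ref{loss}) these sums
tend to zero. As $i_0$ is arbitrary, $\G_e$ is null.

Suppose that the section at $i$ is infinite. For each $j\ge1$ choose $v_j$ with
$i(v_j)=i$, $D_e(v_j)=0$ and $k(v_j)\ge j+2$. Start with stock $m$ and $p=q=0$, and
read $(v_j\#)^t$. Then $q=2^{-i}p$, and as $t\to\infty$ the savings $p$ tend to
\[
\frac{m\,\alpha(v_j)}{\alpha(v_j)+\beta(v_j)}=\frac{m}{1+2^{-k(v_j)}}.
\]
Choose $t_j$ so large that $p\ge(1-2^{-j-1})m$. Along the word
\[
(v_1\#)^{t_1}\,\$\,(v_2\#)^{t_2}\,\$\cdots
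\]
the stock after each $\$$ is at least $\prod_j(1-2^{-j-1})\ge1/2$. So the output is
at least $2^{-i-1}$ at each $\$$, while it is zero elsewhere. The outputs do not
converge.
\end{proof}

\begin{remark}
The automaton $\G_e$ is null on all ultimately periodic words. Indeed, if the period
contains $\$$, then each period multiplies the stock by a fixed factor less than one,
and $q\le p$. So divergence need not be visible on any ultimately periodic word.
\end{remark}

Next we pass to binary ap automata. Let $g$ be the word function of a WFA over
$\Gamma$. By duplicating letters we may assume that $\Gamma=\{0,1\}^l$. The
\emph{code} $\bar u$ of a finite or infinite word $u$ over $\Gamma$ is obtained by
writing $a0$ for each letter $a$. Let $h$ and $h'$ be word functions of binary WFA;
we call the pair $(h,h')$ a \emph{filler}. Every binary word has exactly one of the
two forms in the following definition, where $u\in\Gamma^*$, $a\in\Gamma$ and
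$z\in\{0,1\}^*$:
\begin{align*}
H(\bar uz)&=g(u)\quad\text{if }|z|\le l,\\
H(\bar ua1z)&=\bigl(2g(u)-g(ua)\bigr)h(z)+h'(z).
\end{align*}

\begin{lemma}\label{code}
One can compute a WFA for $H$ whose size depends only on $l$ and on the sizes of the
automata for $g,h,h'$. If $h$ and $h'$ are ap, $h(\epsilon)=1$ and $h'(\epsilon)=0$,
then $H$ is ap. For $w\in\Gamma^\omega$, the code $\bar w$ lies in $\Omega$, and the
values of $H$ along $\bar w$ are those of $g$ along $w$, each repeated $l+1$ times.
\end{lemma}
\begin{proof}
For each $z$ with $|z|\le l$, take a copy of the automaton for $g$ and one more state
holding the constant $1$. These copies store the vector reached on $u$ while the next
letter $a$ is being read. A following $0$ applies the matrix of $a$. A following $1$
starts the automata for $h$ and $h'$ with the weights $2g(u)-g(ua)$ and $1$.

For the ap property, the only words that need checking are the words $\bar ua$. Their
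two extensions have the values $g(ua)$ and $2g(u)-g(ua)$, with mean $g(u)$. The last
claim is immediate.
\end{proof}

\begin{theorem}\label{pi3}
The problems {\sc WFA nullity}, {\sc WFA convergence}, {\sc Ap-WFA convergence} and
{\sc WFA continuity} are $\Pi^0_3$-complete. There is a number $n_0$ such that this
remains true for binary automata with at most $n_0$ states.
\end{theorem}
\begin{proof}
Corollary~\ref{upper} puts the first three problems in $\Pi^0_3$. By
Theorem~\ref{effective}, the function $\fa$ is continuous iff $\A^\circ$ exists,
$f_{\A^\circ}$ is continuous and $\A-\A^\circ$ is null. These conditions are
decidable, $\Sigma^0_1$ and $\Pi^0_3$, respectively.

For hardness, apply Lemma~\ref{code} to the word function of $\G_e$. With the filler
$(0,0)$, the resulting automaton is null if $\G_e$ is null, and is not convergent
otherwise. By Lemma~\ref{hard} and (ii), this proves hardness of nullity, convergence
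and continuity. With the filler $(1,0)$, the function $H$ is ap. It is eventually
constant along every word that is not a code. So after minimization we have an ap WFA
that is convergent iff $\G_e$ is.
\end{proof}

A $\Pi^0_3$-complete set is not Turing reducible to a $\Sigma^0_1$ set. So none of
these four problems reduces to {\sc Matrix Product Stability} or, by
Theorem~\ref{rcp}, to the recognition of RCP sets. The next theorem shows that the
extra difficulty of continuity lies entirely in convergence.

\begin{theorem}\label{promise}
For inputs known to be convergent, {\sc WFA continuity} and {\sc Matrix Product
Stability} can be reduced to each other.
\end{theorem}
\begin{proof}
Let $\A$ be convergent. If $\A^\circ$ does not exist, then $\fa$ is not continuous.
Otherwise test the continuity of $f_{\A^\circ}$ by Theorem~\ref{known}(2). If it
fails, then $\fa$ is not continuous. If it holds, then $\fa$ is continuous iff
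$\fa=f_{\A^\circ}$, which Theorem~\ref{equivalence} decides.

Conversely, let matrices $B_a$, $a\in\Sigma$, be given. Define a word function over
$\Sigma\cup\{\#\}$ to be zero on $\Ss$, and to be the sum of the squares of the
entries of $B_u$ on every word $u\#v$ with $u\in\Ss$. It is computed by a convergent
WFA. Its $\omega$-function is locally constant at words containing $\#$ and vanishes
on $\So$. Continuity at $w\in\So$ forces $B_{\pref_k(w)}\to0$. On the other hand,
uniform convergence of the products to zero gives continuity. So the
$\omega$-function is continuous iff $\{B_a\}$ is stable.
\end{proof}

Boundedness, which is also asked about in \cite{KKS}, lies one level below
convergence.

\begin{theorem}\label{bounded}
For convergent binary ap WFA, boundedness of $\fa$ is $\Sigma^0_2$-complete.
\end{theorem}
\begin{proof}
By the ap property, every word $u$ has an infinite extension along which $\Fa$ does
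not decrease, and one along which it does not increase. So $\sup|\fa|=\sup|\Fa|$, and
boundedness is a $\Sigma^0_2$ condition.

For hardness, modify $\G_e$ as follows. The letter $\#$ replaces $(m,p)$ by
$(m(1-\beta(v)),\,p+m\alpha(v))$. The output is zero until the first $\$$, and from
then on it is the value that $p$ had at that moment. This automaton is convergent.
Inequality (\ref{loss}) still holds, so $p\le\sup_v\alpha(v)/\beta(v)$. Repeating
$v\#$ brings $p$ arbitrarily close to
\[
\alpha(v)/\beta(v)=\bigl(2^{-k(v)}+D_e(v)^2\bigr)^{-1}.
\]
So the word function is bounded iff $k$ is bounded on $W_e$. Now use (i) and
Lemma~\ref{code} with the filler $(1,0)$.
\end{proof}

One might expect that the method of Theorem~\ref{dichotomy} makes every natural
question about $\fa$ arithmetical. This is not so. It also turns out that the
convergence assumption in Theorem~\ref{equivalence} cannot be dropped, even for ap
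automata.

\begin{theorem}\label{analytic}
The questions whether $\fa$ is nowhere defined, and whether $\fa=\fb$ as partial
functions, are $\Pi^1_1$-complete. This remains true for binary ap WFA with a bounded
number of states.
\end{theorem}
\begin{proof}
Both are arithmetical statements about an infinite word, quantified over all infinite
words. So they are $\Pi^1_1$.

For $u=v_1\#\cdots v_j\#$ with $j\ge1$ and $v_1,\dots,v_j\in\Gamma_0^*$, put
\[
t(u)=D_e(v_j)^2+\bigl(i(v_j)-k(v_{j-1})\bigr)^2,
\]
where $v_0=\epsilon$. Put $t(u)=0$ if $u$ does not end with $\#$. The function
\[
g(u)=(-1)^{|u|}\bigl(2^{-|u|_\#}+t(u)\bigr)
\]
is a polynomial of bounded degree in registers with affine updates. Its sign
alternates, so it converges along a word iff it tends to zero there. As $t$ takes
values in $\N$, this happens iff the word has infinitely many $\#$'s and $t$ is
eventually zero. Such a word exists iff there is a sequence with
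$(i_j,i_{j+1})\in W_e$ for all $j$.

Apply Lemma~\ref{code} with $h=1$ and $h'(z)=|z|_0-|z|_1$. Then $H$ is ap. It diverges
along every word that is not a code, because it eventually changes by $\pm1$ at each
step. By (iii), the first question is $\Pi^1_1$-hard. Finally, $H$ and the ap
function $H+1$ define the same partial function iff that function is nowhere defined.
\end{proof}

\section{Real functions defined by WFA}\label{real}

In this section $\Sigma=\{0,1\}$. The real function ignores the countably many words
that end in $1^\omega$. For ap automata this might seem harmless, but we shall see that
it changes the complexity of continuity by two levels.

\subsection{Continuity of real functions defined by WFA}

\begin{lemma}\label{onomega}
From $\A$ one can compute a WFA that is null iff $\A$ is null on $\Omega$.
\end{lemma}
\begin{proof}
Use vectors $(x,r,s)$, starting from $(I,0,0)$, with output $s$ and the transitions
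\[
1:\ (x,r,s)\mapsto(xA_1,r,0),\quad
0:\ (x,r,s)\mapsto(xA_0,0,r),\quad
\#:\ (x,r,s)\mapsto(x,xF,0).
\]
A $\#$ records the current value of $\Fa$, and the next $0$ releases it. Along a word
with finitely many zeros, the outputs are eventually zero. Along any other word, the
nonzero outputs are values of $\Fa$ at longer and longer prefixes of one word in
$\Omega$. Conversely, if $\Fa$ does not tend to zero along $w\in\Omega$, insert $\#$
after infinitely many prefixes where $|\Fa|\ge\delta$, with a $0$ between any two of
them.
\end{proof}

We can now characterize the continuity of $\fah$ for all WFA. The function need not be
uniformly continuous.

\begin{theorem}\label{realchar}
The function $\fah$ is continuous on $[0,1)$ iff the following hold for every $k\ge0$.
\begin{enumerate}[(1)]
\item The ap automaton $\B_k=(\A_{1^k0})^\circ$ exists, and its $\omega$-function and
real function are continuous.
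\item The automaton $\A_{1^k0}-\B_k$ is null on $\Omega$.
\item $F_{\B_k}(1^j)-\Fa(1^{k+1}0^j)\to0$ as $j\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The real function of $\A_{1^k0}$ is a rescaled copy of $\fah$ on the interval
$J_k=[1-2^{-k},\,1-2^{-k-1})$. The function $\fah$ is continuous iff, for every $k$,
it is uniformly continuous on $J_k$ and its left limit at the right endpoint of $J_k$
equals its value there.

By Theorems~\ref{known}(3) and \ref{effective}, uniform continuity on $J_k$ is
equivalent to (1) and (2). When these hold, the left limit is $f_{\B_k}(1^\omega)$. The
value at the endpoint is $\fa(1^{k+1}0^\omega)$. Their equality is (3).
\end{proof}

\subsection{Decision problems concerning real functions}

\problem{WFA real continuity}{A WFA $\A$ over $\{0,1\}$.}{Is $\fah$ continuous on
$[0,1)$?}

The third open question of \cite{KKS} asks whether the ap version of this problem is
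computationally equivalent to {\sc Matrix Product Stability}. The answer is no.

\begin{theorem}\label{realpi3}
The problems {\sc WFA real continuity} and {\sc Ap-WFA real continuity} are
$\Pi^0_3$-complete, even for a bounded number of states. In particular, neither is
Turing reducible to {\sc Matrix Product Stability}.
\end{theorem}
\begin{proof}
In Theorem~\ref{realchar}, condition (1) is $\Sigma^0_1$. Condition (2) is $\Pi^0_3$ by
Lemma~\ref{onomega} and Corollary~\ref{upper}. Condition (3) is $\Pi^0_3$ by the
definition of a limit. All of this is uniform in $k$, so both problems are $\Pi^0_3$.

For hardness, let $h(z)=2^{|z|}$ for $z\in1^*$ and $h(z)=0$ otherwise. This is an ap
word function, computed with one state, and $h(\epsilon)=1$. Apply Lemma~\ref{code} to
$\G_e$ with the filler $(h,0)$, and minimize to get an ap WFA $\A$. Along a word of
$\Omega$ that is not a code, $\Fa$ is eventually zero. So if $\G_e$ is null, then
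$\fah=0$ on $[0,1)$. Otherwise $\G_e$ diverges along some word $w$, and $\fah$ is
undefined at the point with binary expansion $\bar w$. Lemma~\ref{hard} and (ii)
finish the proof.
\end{proof}

\begin{remark}
The filler in this proof behaves like a point mass at $1^\omega$. It supplies whatever
weight the ap condition requires, and the real function never sees it. This is why the
ap condition simplifies the continuity of $\fa$ but not that of $\fah$.
\end{remark}

\section{Conclusions}

We have shown that a WFA diverges only if its difference automaton has an explosion or
a limit cycle. The resulting $\Pi^0_3$ criterion for convergence is optimal, and the
two continuity problems have the same complexity. Stability of matrices describes
exactly the part of the continuity problem for $\fa$ that remains once convergence is
known. Under that same assumption, equivalence is decidable.

Our lower bounds use a fixed but large number of states, and in
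Theorem~\ref{realpi3} the negative instances are not defined everywhere. This suggests
two questions.

\begin{question}
What is the least number of states for which {\sc WFA convergence} is undecidable, and
what is the least number for which it is $\Pi^0_3$-complete?
\end{question}

\begin{question}
What is the complexity of deciding whether $\fah$ is continuous, if $\fah$ is known to
be defined on all of $[0,1)$?
\end{question}

\end{document}
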